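# Sliding Voronoi Cells: An Elementary Proof of Distance Monotonicity for Geometric Kernel Diversity

Claude

*Autonomous unpublished manuscript*

## Abstract

A diversity measure should grow when the objects being measured move apart. Ban, Roh, Shun, and Lakshman (2026) proved this for Geometric Kernel Diversity (GKD), and deduced that GKD satisfies the three Mironov–Prokhorenkova axioms on Euclidean inputs. Their proof combines a Gaussian comparison theorem, analytic continuation, uniqueness of Laplace transforms, and a strict Kneser–Poulsen theorem that rests on rigidity theory. We give a short proof that needs none of these. We cut space into Voronoi cells, translate each cell together with its center, and observe that the translated cells stay disjoint. If some distance increases, a gap opens beside one cell, which makes the inequality strict. The argument covers every completely monotone kernel, so the original assumption of accumulating Laplace support can be dropped.

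## 1 Introduction

Mironov and Prokhorenkova (2025) ask a diversity measure to satisfy three axioms: monotonicity, uniqueness, and continuity. For points in Euclidean space, Ban et al. (2026) meet all three with GKD, the integral of the upper envelope of radial kernels centered at the points. Uniqueness and continuity follow quickly from the definition. The substance lies in their Distance Monotonicity theorem: GKD strictly increases when no pairwise distance shrinks and at least one grows.

Their proof has four stages. The comparison theorem of Mourtada (2025) gives a weak inequality for each Gaussian kernel. Analyticity spreads a hypothetical equality to all Gaussian scales. Laplace inversion turns it into an equality between volumes of unions of balls. Finally, a theorem of Gorbovickis (2013) excludes that equality for noncongruent configurations.

We replace all four stages by one cut-and-translate argument. Our contributions are the following.

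- We prove the weak inequality from a single fact about translated Voronoi cells, without differentiating any integral.
- We prove strictness from the same fact. Rigidity theory is replaced by a choice between two explicit vectors.
- We remove the assumption of accumulating Laplace support. In particular, the Gaussian kernel itself satisfies the axioms in every dimension.

Beyond basic Lebesgue integration, we cite only the Bernstein–Widder theorem, which serves to rewrite the hypothesis on the kernel. For the canonical kernel of Ban et al., even this is unnecessary. Their algorithmic and hardness results are separate from the monotonicity theorem, and we do not revisit them.

## 2 Related Work

**Axiomatic diversity.** The axioms are due to Mironov and Prokhorenkova (2025). GKD and the theorem reproved here are due to Ban et al. (2026), whose proof is the only earlier one we know. For $d\le 2$, they also obtain strict monotonicity for all admissible kernels from the Kneser–Poulsen theorem. For $d\ge 3$, their unconditional strictness result requires accumulating Laplace support, which excludes Gaussians and finite Gaussian mixtures.

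**Gaussian comparison.** For a Gaussian kernel, GKD is a rescaled nonconvex Wills functional. The weak inequality in this case is due to Mourtada (2025, Theorem 4.1), who proves it for arbitrary sets as a generalization of the Slepian–Sudakov–Fernique principle. Aishwarya and Li (2026) prove related comparisons for Gaussian convolutions by moving to dimension $2d$ and integrating out the extra coordinates. We use the same device.

**The Kneser–Poulsen problem.** Our framework comes from this literature. Csikós (1998) cuts a union of balls along Voronoi cells and expresses the derivative of its volume as a sum over the walls between cells. The path in $\mathbb R^{2d}$ that joins a configuration to an expansion of it is the classical leapfrog construction (Alexander, 1985; Bezdek and Connelly, 2002). Bezdek and Connelly (2008) treat radial weights, and Arman et al. (2026) give a recent application of the path and the wall formula.

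Our Lemma 4 is a finite-step counterpart of Csikós's formula. We know no reference for it in this form, although it is simple enough to be folklore. Its hypothesis is the usual condition for an expansive infinitesimal motion (Connelly, Demaine, and Rote, 2003).

**Strictness and rigidity.** Gorbovickis (2013) derives his large-radius theorem from a strict inequality for mean width. He follows an expansion in higher dimension and finds a first-order gain at an intermediate time, as we do. To show that the gain is positive, he uses Alexander's derivative formula, Cauchy's arm lemma, and a rigidity theorem of Whiteley (1984). We instead exhibit the gain as the kernel mass of an explicit set.

## 3 Geometric Kernel Diversity

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, and $\mathrm{Vol}_k$ for $k$-dimensional volume. Configurations are nonempty tuples of points and may contain repetitions. For a configuration $X=(x_1,\dots,x_n)$, let $d_X(p):=\min_i\|p-x_i\|$.

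### 3.1 Definition

A *normalized $d$-admissible radial kernel* is a continuous, strictly decreasing function $\phi:[0,\infty)\to[0,\infty)$ with $\int_{\mathbb R^d}\phi(\|p\|)\,dp=1$. The GKD of $X\in(\mathbb R^d)^n$ is

$$
\mathcal D_{\phi,d}(X):=\int_{\mathbb R^d}\phi(d_X(p))\,dp=\int_{\mathbb R^d}\max_i\phi(\|p-x_i\|)\,dp .
$$

This quantity is at most $n$. It does not change if we translate the configuration, relabel it, or repeat a point.

A function $g:[0,\infty)\to[0,\infty)$ is *completely monotone* if it is continuous at $0$, smooth on $(0,\infty)$, and satisfies $(-1)^kg^{(k)}\ge0$ there for all $k\ge0$. The Bernstein–Widder theorem (Widder, 1931) states that every such function has the form

$$
g(s)=\int_{[0,\infty)}e^{-ts}\,d\mu(t)
$$

for a finite nonnegative Borel measure $\mu$.

### 3.2 Distance Monotonicity

For $X,Y\in(\mathbb R^d)^n$, the notation $X\preceq Y$ means that $\|x_i-x_j\|\le\|y_i-y_j\|$ for all $i,j$. The notation $X\cong Y$ means that all of these are equalities.

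**Theorem 1 (Distance Monotonicity).** *Let $d\ge1$, and let $\phi(r)=g(r^2)$ be a normalized $d$-admissible radial kernel with $g$ completely monotone. If $X\preceq Y$, then*

$$
\mathcal D_{\phi,d}(X)\le \mathcal D_{\phi,d}(Y),
$$

*with equality if and only if $X\cong Y$.*

Ban et al. prove the equality statement when the support of $\mu$ accumulates in $(0,\infty)$. Theorem 1 therefore contains their theorem.

The idea is to travel from $X$ to $Y$ along the path $(\cos\theta\,x_i,\ \sin\theta\,y_i)$ in $\mathbb R^{2d}$. A step along the tangent of this path keeps the Voronoi cells disjoint, so no mass is lost. Returning to the path after a step of size $\delta$ takes only a rescaling, which costs $O(\delta^2)$. These costs vanish in total as the steps shrink. If some distance grows, one step also opens a gap of volume proportional to $\delta$. Appendices A.1–A.3 give the complete proof.

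### 3.3 Mironov–Prokhorenkova Axioms on Euclidean Inputs

Let $\mathcal E_{n,d}$ be the set of distance matrices of $n$-point configurations in $\mathbb R^d$. For a function $\overline{\mathcal D}:\mathcal E_{n,d}\to\mathbb R$ and matrices $A=(a_{ij})$, $B=(b_{ij})$ in $\mathcal E_{n,d}$, the axioms read as follows.

- **Monotonicity.** If $A\ge B$ entrywise and $A\ne B$, then $\overline{\mathcal D}(A)>\overline{\mathcal D}(B)$.
- **Uniqueness.** If $a_{ij}=b_{ij}$ for all $i,j\ge2$, the first two rows of $B$ coincide, and $a_{1j}>0$ for all $j\ge2$, then $\overline{\mathcal D}(A)>\overline{\mathcal D}(B)$.
- **Continuity.** The function $\overline{\mathcal D}$ is continuous on $\mathcal E_{n,d}$.

**Corollary 2 (Axioms on Euclidean inputs).** *For every kernel in Theorem 1 and every $n\ge1$, GKD induces a permutation-invariant function on $\mathcal E_{n,d}$ that satisfies all three axioms.*

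The proof is in Appendix A.4. The corollary applies to Gaussian kernels and to the canonical kernel of Ban et al., which is proportional to $(\sigma^2+r^2)^{-d/2-1}$ for a scale $\sigma>0$.

## 4 Conclusion

Both halves of distance monotonicity follow from the disjointness of translated Voronoi cells. Complete monotonicity enters only through Lemma 3, so the same proof works for any admissible kernel that is the marginal of a positive, nonincreasing radial function on $\mathbb R^{2d}$. It does not reach all admissible kernels, for which monotonicity remains tied to the Kneser–Poulsen conjecture.

### AI use statement

This paper, including its proofs, was produced by an AI system. The proofs have not been formally verified.

# Supplementary Materials

## A Properties of Geometric Kernel Diversity

Throughout, $\phi$ is as in Theorem 1 and $\mathcal D:=\mathcal D_{\phi,d}$.

### A.1 Lifting the Kernel

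**Lemma 3 (Lifted kernel).** *There is a nonincreasing function $\Psi:[0,\infty)\to(0,\infty]$, finite on $(0,\infty)$, such that*

$$
\int_{\mathbb R^d}\Psi\Big(\sqrt{r^2+\|w\|^2}\Big)\,dw=\phi(r)\qquad\text{for all } r\ge0 .
$$

*Proof.* Let $\mu$ be the Bernstein–Widder measure of $g$. Since $\phi\ge\mu(\{0\})$ and $\phi(\|\cdot\|)$ has integral $1$, we have $\mu(\{0\})=0$ and $\mu\ne0$. Put

$$
\Psi(r):=\int_{(0,\infty)}(t/\pi)^{d/2}e^{-tr^2}\,d\mu(t).
$$

This function is positive and nonincreasing. It is finite for $r>0$ because the integrand is then bounded. The identity follows from Tonelli's theorem and $\int_{\mathbb R^d}(t/\pi)^{d/2}e^{-t\|w\|^2}dw=1$. ∎

For the canonical kernel, one can simply take $\Psi(r)$ proportional to $(\sigma^2+r^2)^{-d-1}$ and substitute $w=\sqrt{\sigma^2+r^2}\,w'$.

For a configuration $Z$ in $\mathbb R^{2d}$, define

$$
F(Z):=\int_{\mathbb R^{2d}}\Psi(d_Z(p))\,dp .
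$$

A change of variables and the monotonicity of $\Psi$ give

$$
F(\lambda Z)=\lambda^{2d}\int_{\mathbb R^{2d}}\Psi(\lambda\, d_Z(p))\,dp\ \ge\ \lambda^{2d}F(Z)\qquad(0<\lambda\le1). \tag{1}
$$

### A.2 Sliding the Voronoi Cells

Given $Z=(z_1,\dots,z_n)$ in $\mathbb R^{2d}$, let $V_i$ be the set of points $p$ for which $i$ is the smallest index minimizing $\|p-z_i\|$. These cells form a Borel partition of $\mathbb R^{2d}$. Some are empty if $Z$ has repeated points.

**Lemma 4 (Sliding).** *Suppose that $U=(u_1,\dots,u_n)$ satisfies*

$$
\langle u_i-u_j,\ z_i-z_j\rangle\ge0\qquad\text{for all } i,j. \tag{2}
$$

*Then the translated cells $V_i+u_i$ are pairwise disjoint. Moreover, for any measurable set $G$ that meets none of them,*

$$
F(Z+U)\ \ge\ F(Z)+\int_G\Psi(d_{Z+U}(p))\,dp. \tag{3}
$$

*Proof.* Let $i<j$, $p\in V_i$, and $q\in V_j$. Adding $\|p-z_i\|^2\le\|p-z_j\|^2$ to $\|q-z_j\|^2<\|q-z_i\|^2$ gives $\langle p-q,\ z_i-z_j\rangle>0$. Together with (2), this yields

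$$
\langle (p+u_i)-(q+u_j),\ z_i-z_j\rangle>0,
$$

so $p+u_i\ne q+u_j$. This proves disjointness.

Since $d_{Z+U}(p+u_i)\le\|p-z_i\|=d_Z(p)$ for $p\in V_i$, we have

$$
\int_{V_i+u_i}\Psi(d_{Z+U}(p))\,dp\ \ge\ \int_{V_i}\Psi(d_Z(p))\,dp .
$$

Summing over $i$ and adding the integral over $G$ gives (3). ∎

### A.3 Distance Monotonicity

*Proof of Theorem 1.*

**The path.** Let $X\preceq Y$. For $\theta\in[0,\pi/2]$, define $Z(\theta)$ and $U(\theta)$ by

$$
z_i(\theta):=(\cos\theta\,x_i,\ \sin\theta\,y_i),\qquad u_i(\theta):=(-\sin\theta\,x_i,\ \cos\theta\,y_i),
$$

and set $f(\theta):=F(Z(\theta))$. Integrating out the $d$ unused coordinates with Lemma 3 shows that $f(0)=\mathcal D(X)$ and $f(\pi/2)=\mathcal D(Y)$. At every $\theta$,

$$
\langle u_i-u_j,\ z_i-z_j\rangle=\sin\theta\cos\theta\,\big(\|y_i-y_j\|^2-\|x_i-x_j\|^2\big)\ge0, \tag{4}
$$

so Lemma 4 applies to $Z(\theta)$ and $\tau U(\theta)$ for all $\tau\ge0$.

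Let $0\le\delta<\pi/2$ with $\theta+\delta\le\pi/2$. The addition formulas give $Z(\theta+\delta)=\cos\delta\,\big(Z(\theta)+\tan\delta\,U(\theta)\big)$. Hence, by (1),

$$
f(\theta+\delta)\ \ge\ (\cos\delta)^{2d}\,F\big(Z(\theta)+\tan\delta\,U(\theta)\big). \tag{5}
$$

**Weak monotonicity.** By (5) and Lemma 4 with $G=\varnothing$, we have $f(\theta+\delta)\ge(\cos\delta)^{2d}f(\theta)$. For $0\le\alpha<\beta\le\pi/2$, take $N\ge2$ equal steps to obtain

$$
f(\beta)\ \ge\ \Big(\cos\frac{\beta-\alpha}{N}\Big)^{2dN}f(\alpha).
$$

The factor tends to $1$ as $N\to\infty$. Thus $f$ is nondecreasing, and it is finite because $f(\pi/2)\le n$. In particular, $\mathcal D(X)\le\mathcal D(Y)$. If $X\cong Y$, the roles of $X$ and $Y$ can be exchanged, so equality holds.

**A free direction.** Now suppose that some distance strictly increases. After relabeling, and translating $X$ and $Y$ separately, we may assume that $x_1=y_1=0$ and $\|x_2\|<\|y_2\|$. Fix $\theta=\pi/4$ and omit it from the notation, so that $z_1=u_1=0$. Consider the symmetric matrix

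$$
M_{kl}:=\langle u_k,z_l\rangle=\tfrac12\big(\langle y_k,y_l\rangle-\langle x_k,x_l\rangle\big).
$$

Its diagonal is nonnegative, and $M_{22}>0$. We claim that some vector $v$ satisfies

$$
\langle v,z_2\rangle>0\qquad\text{and}\qquad\langle v,z_l\rangle\le M_{ll}\quad\text{for all } l. \tag{6}
$$

Let $K:=\{k: M_{kk}=0\}$. Inequality (4) says that $2M_{kl}\le M_{kk}+M_{ll}$, so $M_{kl}\le0$ whenever $k,l\in K$. If $M_{k2}>0$ for some $k\in K$, take $w:=u_k$. Otherwise $M_{2l}=M_{l2}\le0$ for all $l\in K$, and we take $w:=u_2$.

In both cases, $\langle w,z_2\rangle>0$ and $\langle w,z_l\rangle\le0$ for all $l\in K$. Since $M_{ll}>0$ for $l\notin K$, the vector $v:=\varepsilon w$ satisfies (6) for small $\varepsilon>0$.

**The gap.** Let $0<s\le\tau\le1$. The displacements $(sv,\tau u_2,\dots,\tau u_n)$ satisfy (2). For pairs not involving index $1$, this is (4). For a pair $(1,l)$, it follows from (6):

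$$
\langle\tau u_l-sv,\ z_l\rangle\ge(\tau-s)M_{ll}\ge0 .
$$

By Lemma 4,

$$
(V_1+sv)\cap(V_l+\tau u_l)=\varnothing\qquad\text{for all } l\ge2. \tag{7}
$$

The cell $V_1=\{p:\ 2\langle p,z_l\rangle\le\|z_l\|^2\text{ for all } l\}$ is a polyhedron with $0$ in its interior. Choose a closed $(2d-1)$-dimensional ball $P\subset V_1\cap v^\perp$ of positive radius. Since $\langle v,z_2\rangle>0$, the ray from any $a\in P$ in direction $v$ leaves $V_1$. Its last point in $V_1$ is $a+e(a)v$, where

$$
e(a):=\min_{l:\ \langle v,z_l\rangle>0}\frac{\|z_l\|^2-2\langle a,z_l\rangle}{2\langle v,z_l\rangle}
$$

is continuous in $a$. Extend each ray slightly past this point:

$$
G_\tau:=\{a+(e(a)+s)\,v:\ a\in P,\ 0<s\le\tau\}.
$$

By construction, $G_\tau$ misses $V_1=V_1+\tau u_1$. Each of its points lies in some $V_1+sv$ with $0<s\le\tau$, so by (7) it misses the other cells $V_l+\tau u_l$ as well. By Fubini's theorem, its volume is $\tau\|v\|\,\mathrm{Vol}_{2d-1}(P)$.

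Choose $R>0$ with $\|p\|\le R$ on the bounded set $G_1$. Since $G_\tau\subseteq G_1$ and $z_1+\tau u_1=0$, we have $d_{Z+\tau U}\le R$ on $G_\tau$. Lemma 4 now gives

$$
F(Z+\tau U)\ \ge\ F(Z)+c\tau\qquad(0<\tau\le1), \tag{8}
$$

where $c:=\Psi(R)\,\|v\|\,\mathrm{Vol}_{2d-1}(P)>0$ does not depend on $\tau$.

**Strictness.** For $0<\delta\le\pi/4$, inequalities (5) and (8) give

$$
f(\pi/4+\delta)\ \ge\ (\cos\delta)^{2d}\big(f(\pi/4)+c\tan\delta\big)=f(\pi/4)+c\delta+O(\delta^2).
$$

The right side exceeds $f(\pi/4)$ for small $\delta$. Since $f$ is nondecreasing,

$$
\mathcal D(X)\le f(\pi/4)<f(\pi/4+\delta)\le\mathcal D(Y). \qquad ∎
$$

### A.4 Mironov–Prokhorenkova Axioms on Euclidean Inputs

*Proof of Corollary 2.* By Theorem 1, $\mathcal D(X)$ depends only on the distance matrix of $X$, so it induces a function $\overline{\mathcal D}$ on $\mathcal E_{n,d}$. This function is permutation invariant because $d_X$ does not depend on the labeling.

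**Monotonicity.** This is the strict inequality in Theorem 1.

**Uniqueness.** Let $X$ and $Y$ realize matrices $A$ and $B$ as in the axiom, and obtain $X'$ and $Y'$ by deleting their first points. Then $y_1=y_2$ and $X'\cong Y'$, so $\mathcal D(Y)=\mathcal D(Y')=\mathcal D(X')$. Since $x_1$ does not occur in $X'$, the inequality $d_X\le d_{X'}$ is strict on a neighborhood of $x_1$. As $\phi$ is strictly decreasing, $\mathcal D(X)>\mathcal D(X')=\mathcal D(Y)$.

**Continuity.** For any $X,Y\in(\mathbb R^d)^n$,

$$
|\mathcal D(X)-\mathcal D(Y)|\le\sum_{i=1}^n\int_{\mathbb R^d}\big|\phi(\|p-x_i\|)-\phi(\|p-y_i\|)\big|\,dp .
$$

Translation is continuous in $L^1$, so $\mathcal D$ is continuous in the points.

Now let $A^{(k)}\to A$ in $\mathcal E_{n,d}$, and realize each $A^{(k)}$ with its first point at the origin. These realizations are bounded, so every subsequence has a further subsequence that converges, and its limit realizes $A$. Along that subsequence, $\overline{\mathcal D}(A^{(k)})\to\overline{\mathcal D}(A)$. Hence the whole sequence of values converges to $\overline{\mathcal D}(A)$. ∎
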